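# THE GAUSS–KUZMIN THEOREM FOR MODULAR CURVES OF GROWING LEVEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Marcolli extended the Gauss–Kuzmin formula to the cosets of a fixed subgroup of $GL(2,\mathbf Z)$. We study how many partial quotients are needed before their formula takes effect for $\Gamma_0(N)$, with $N$ arbitrary. We find the exact threshold in every $L^p$–norm, $1\le p<\infty$, and the exact threshold beyond which every coset receives at least its predicted measure. The asymptotic formula itself holds on every coset for $n\ge1.16\log N$, and fails for $n\le1.039\log N$. The arithmetic input is an optimal bound for the number of matrices fixing a point of $\mathbf P^1(\mathbf Z/N)$, which we prove with theta functions. For all other congruence subgroups we obtain explicit logarithmic ranges.

## §0. Introduction and summary

Theorem 0.1.2 of [ManMar] describes the joint distribution of the $n$–th remainder of a continued fraction and the coset of its $n$–th convergent matrix. There the subgroup is fixed and $n\to\infty$. In this paper the index of the subgroup may grow exponentially with $n$, and we look for the range in which the formula survives. All results are unconditional.

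**0.1. Continued fractions and cosets.** Put $\gamma_k=\begin{pmatrix}0&1\\1&k\end{pmatrix}$. Let $\mathrm{Red}_n$ be the set of *words* $g=\gamma_{k_1}\cdots\gamma_{k_n}$, $k_i\ge1$, and let $q(g)$ be the lower right entry of $g$. An irrational $\alpha\in(0,1)$ is uniquely written as $g_n(x_n)$ with $g_n\in\mathrm{Red}_n$ and $x_n\in(0,1)$.

Let $\mathbf P$ be a $GL(2,\mathbf Z)$–set with $V$ elements and base point $t_0$. Denote by $m_n(x,t)$ the measure of the set of $\alpha$ with $x_n\le x$ and $g_n^{-1}t_0=t$. The formula of Manin and Marcolli is
$$\lim_{n\to\infty}m_n(x,t)=\frac{\log(1+x)}{V\log2}.\tag{0.1}$$

We assume that $SL(2,\mathbf Z)$ is transitive on $\mathbf P$. The transitivity condition must be read in this way: if the stabilizer of $t_0$ lies in $SL(2,\mathbf Z)$, then $\det g_n=(-1)^n$ forces $m_n(x,t)=0$ for every other $n$. We also assume that $\mathbf P$ is a *congruence set*, meaning that some principal congruence subgroup acts trivially.

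The ratio of the actual density to the predicted one is
$$F_n(x,t)=V\log2\,(1+x)\,\partial_xm_n(x,t).$$
A bound for $F_n-1$ that is uniform in $x$ bounds the relative error in (0.1). Norms $\|\cdot\|_p$ refer to the uniform probability measure on $\mathbf P$.

For $s>1/2$ let $\lambda(s)$ be the leading eigenvalue of the classical operator
$$L_sf(x)=\sum_{k\ge1}(x+k)^{-2s}f\bigl(1/(x+k)\bigr).$$
Put $h=\pi^2/(6\log2)$ and $\varphi=(1+\sqrt5)/2$, and define $s_*$ by $\lambda(s_*)=e^{-h}$. Our main result concerns the case $\Gamma_0(N)$ treated in [ManMar], 1.2.1.

**0.1.1. Theorem.** *Let $\mathbf P=\mathbf P^1(\mathbf Z/N)$ and $t_0=\infty$. For every $\varepsilon>0$ there is $\delta>0$ such that the following statements hold uniformly in $N,n\ge1$ and $x\in[0,1]$.*

(i) *If $n\ge(1+\varepsilon)h^{-1}\log N$, then $\|F_n(x,\cdot)-1\|_1\ll e^{-\delta n}$. If $n\le(1-\varepsilon)h^{-1}\log N$, then all but $O(N^{-\delta})$ of the measure is carried by $O(N^{1-\delta})$ cosets.*

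(ii) *If $n\ge(2+\varepsilon)h^{-1}\log N$, then $F_n(x,t)\ge1-O(e^{-\delta n})$ for every $t$. If $n\le(2-\varepsilon)h^{-1}\log N$, then $F_n(x,\infty)\ll N^{-\delta}$.*

(iii) *Fix $1<p<\infty$, and let $n\to\infty$ with $N$ depending on $n$ in any way. Then $\|F_n(x,\cdot)-1\|_p\to0$ if and only if $V^{p-1}\lambda(p)^n\to0$.*

(iv) *If $n\ge(s_*+\varepsilon)h^{-1}\log N$, and in particular if $n\ge1.16\log N$, then for every $t$*
$$m_n(x,t)=\frac{\log(1+x)}{V\log2}\,\bigl(1+O(e^{-\delta n})\bigr).\tag{0.2}$$
*If $n\le(1-\varepsilon)\log N/(2\log\varphi)$, then $F_n(x,t)\gg N^\varepsilon$ for some $t$.*

The thresholds in (i)–(iii) are exact. In (iv) a gap remains: the best constant lies between $1/(2\log\varphi)=1.039\ldots$ and $1.16$. The thresholds in (iii) increase to the lower value as $p\to\infty$. We expect this value to be the true one, but do not prove it.

**0.1.2. Theorem.** *Let $\mathbf P$ be any congruence set, with any base point. Put $Y=V$ if $\mathbf P=\mathbf P^1(\mathbf Z/N)$, and $Y=V^{32/25}$ otherwise. Then the first assertions of (i) and (ii) hold with $Y$ in place of $N$, and (0.2) holds for $n\ge(1+\varepsilon)\log Y/\log\varphi$. All constants depend only on $\varepsilon$.*

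**0.2. Stabilizers.** To control every coset $t$, we read the continued fraction backwards starting from $t$. This requires information about every conjugate of $\Gamma_0(N)$. Let $|v|$ be the Euclidean norm of a matrix, and put
$$R_t(X)=\mathrm{card}\,\{\gamma\in SL(2,\mathbf Z)\mid\gamma t=t,\ |\gamma|\le X\}.$$

**0.2.1. Theorem.** *For all $N,X\ge1$ and all $t\in\mathbf P^1(\mathbf Z/N)$,*
$$R_t(X)\ll_\varepsilon(NX)^\varepsilon\,(X+X^2/N).$$

Both terms are needed for $t=\infty$. This is the bound predicted by Selberg's eigenvalue conjecture, which we do not use.

**0.3. Relations with earlier work.** For a fixed modulus, convergents in residue classes were studied by Szüsz [Sz] and by Jager and Liardet [JaLi]. Borda [Bor] proved a Gauss–Kuzmin–Lévy theorem with exponential rate for the whole matrix modulo a fixed integer. Spectral gaps uniform in the level are known for the transfer operators of thin groups and semigroups ([BGS], [MOW]). Lemma 1.1.1 is a simple statement of that kind. A gap alone gives (0.2) for $n\ge C\log V$ with an unspecified $C$.

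Thresholds governed by entropy, and their $L^p$ versions, were found for walks on graphs in [LuPe] and [BoLa]. The passage from counting to an $L^2$–bound, followed by a short use of the spectral gap, comes from [SaXu] and Sarnak's optimal lifting theorem; see [GoKa] and [KaLa]. For non–normal subgroups that method treats almost all base points.

Steiner [St] reached every base point for the almost–diameter of *compact* arithmetic surfaces of *squarefree* level. He combined Iwaniec's density theorem ([Iw], Theorem 11.7) with the fourth moment bound of Khayutin, Nelson and Steiner [KNS], who estimate the $L^2$–norm of a theta kernel by counting pairs of matrices. Our §2 follows this strategy. However, the bound of [KNS] assumes squarefree level and deteriorates near the cusps. The new steps here are a count of pairs valid at every level and the subtraction of degenerate theta functions attached to the cusps.

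Below, $\delta>0$ may change from line to line, and $e(z)=e^{2\pi iz}$.

## §1. The transfer operator, uniformly in the level

**1.1. Weights.** For $g\in\mathrm{Red}_k$ put $p_g(x)=(1+x)|g'(x)|/(1+g(x))$. We have
$$\sum_{g\in\mathrm{Red}_k}p_g=1,\qquad p_g\asymp q(g)^{-2},\qquad|p_g'|\ll p_g,\qquad q(g)\gg\varphi^k,$$
and $q(g_1)q(g_2)\le q(g_1g_2)\le2q(g_1)q(g_2)$. For $A\subset\mathrm{Red}_k$ put
$$U_Af(x,t)=\sum_{g\in A}p_g(x)f(gx,gt),\qquad\mu(A)=\sum_{g\in A}q(g)^{-2}.$$
We call $\mu(A)$ the *mass* of $A$. For $A=\mathrm{Red}_k$ we get the $k$–th power of an operator $U$, and $F_n=U^nF_0$. Thus a word $g$ contributes $\asymp Vq(g)^{-2}$ to $F_n(x,g^{-1}t_0)$ and nothing elsewhere.

We use the following standard facts ([May], [IoKr]). The function $\log\lambda$ is analytic, decreasing and strictly convex, with $\lambda(1)=1$ and $\lambda'(1)=-h$. Moreover,
$$\sum_{g\in\mathrm{Red}_k}q(g)^{-2s}\asymp_s\lambda(s)^k.\tag{1.1}$$
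Taking $s$ near $1$ in Chebyshev's inequality, we get for fixed $\eta>0$ and $k\le K$
$$\mu\{g\in\mathrm{Red}_k\mid|2\log q(g)-hk|\ge\eta K\}\ll e^{-\delta K}.\tag{1.2}$$

Suppose that $\log V\le hn$, and put $Z=e^{Cn}$ with a large absolute $C$. By (1.1) with $s=3/4$, the words of any given length $\le n$ with $q(g)>Z$ have mass $\ll e^{-n}/V$. Discarding such words therefore changes $F_n$ by $O(e^{-n})$.

View a function $f(x,t)$ as a map $[0,1]\to L^2(\mathbf P)$. Let $\|f\|$ be its supremum norm, and put $\|f\|_*=\|f\|+\mathrm{Lip}\,f$. Let $\langle f\rangle$ be its mean for the product of the Gauss measure and the uniform measure.

**1.1.1. Lemma.** *There is an absolute $\rho<1$ such that $\|U^nf-\langle f\rangle\|_*\ll\rho^n\|f\|_*$ for all congruence sets.*

**Proof.** For $f$ independent of $t$ this is the classical Gauss–Kuzmin–Lévy theorem ([IoKr], Ch. 2). So assume that each $f(x,\cdot)$ has mean zero. The bounds for $p_g$ give
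$$\mathrm{Lip}\,U^nf\le C\|f\|+C\varphi^{-2n}\mathrm{Lip}\,f.$$

Write $g=g_1g_2$ with $g_2\in\mathrm{Red}_2$. Replace $f(gx,gt)$ by $\xi(g_2t)$, where $\xi(t)=f(g_1(0),g_1t)$. The error has norm $\ll\varphi^{-2n}\mathrm{Lip}\,f$. For fixed $g_1$, each of $g_2=\gamma_1\gamma_1,\ \gamma_2\gamma_1,\ \gamma_1\gamma_2$ carries a share $\gg1$ of the weight.

The quotients $\gamma_2\gamma_1^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}$ and $\gamma_1\gamma_2\gamma_1^{-2}=\begin{pmatrix}0&1\\-1&2\end{pmatrix}$ generate $SL(2,\mathbf Z)$. By Selberg's theorem in the form of property $(\tau)$ ([Lub], Ch. 4), one of them moves $\xi$ by $\gg\|\xi\|_2$. Hence two of the three vectors $\xi\circ g_2$ are at distance $\gg\|\xi\|_2$. Uniform convexity now gives an absolute $c>0$ with
$$\|U^nf\|\le(1-c)\|f\|+C\varphi^{-2n}\mathrm{Lip}\,f.$$
So a fixed power of $U$ strictly contracts the norm $\|f\|+(c/2C)\,\mathrm{Lip}\,f$. ∎

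**1.2. From counting to mean squares.** Assume that for some $\theta\in[0,1/2)$ and all $t\in\mathbf P$
$$R_t(X)\ll_\varepsilon(VX)^\varepsilon\,(X^{1+2\theta}+X^2/V).\tag{1.3}$$
For $\mathbf P^1(\mathbf Z/N)$ we have $N\le V\ll N\log\log3N$, so Theorem 0.2.1 gives $\theta=0$.

Every congruence set satisfies (1.3) with $\theta=7/64$. Indeed, consider the modular curve of the stabilizer of $t$, whose area is $\asymp V$. By [KiSa], its nonzero Laplace spectrum is $\ge1/4-\theta^2$. So integration over balls of radius $2\log X+O(1)$ has norm $\ll X^{1+2\theta}$ on functions of mean zero. Apply this operator to the periodized indicator of the unit ball about $i$, whose $L^2$–norm is $O(1)$, and pair the result with the same function.

For $A\subset\mathrm{Red}_k$ and $t_1\in\mathbf P$ put
$$a(t)=V\sum_{g\in A,\ gt=t_1}q(g)^{-2},\qquad b(t)=V\sum_{g\in A,\ gt_1=t}q(g)^{-2}.\tag{1.4}$$

**1.2.1. Lemma.** *If $Q\le q(g)^2\le Z^2$ on $A$, then*
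$$\|a\|_2^2+\|b\|_2^2\ll_\eta e^{\eta n}(1+VQ^{2\theta-1})\quad\text{for every }\eta>0.$$

**Proof.** At the cost of a factor $O(n^2)$ we may assume $|g|\asymp X$ on $A$. If $gt_1=\tilde gt_1$, then $\tilde g=g\gamma$, where $\gamma\in SL(2,\mathbf Z)$ fixes $t_1$ and $|\gamma|\ll X^2$.

Given $\gamma$, the rows of $g$ lie in a symmetric convex set of area $\ll X^2/|\gamma|$. This set contains $\ll X^2/|\gamma|$ primitive vectors. Since $\det g=\pm1$, the row that is longer for the norm defined by this set leaves $O(1)$ choices for the other row. By (1.3), the number of pairs $(g,\tilde g)$ is therefore
$$\ll\sum_\gamma X^2/|\gamma|\ll(VX)^\varepsilon X^2(X^{4\theta}+X^2/V).$$
Multiplying by $VX^{-4}$ bounds $\|b\|_2^2$. For $a$, use columns instead of rows. ∎

**1.3. Proof of Theorem 0.1.2.** Note that $Y=V^{1/(1-2\theta)}$. Write $n=n_1+n_2+n_3$ with $n_2\gg n$. For $i=1,3$ let $A_i$ consist of the words of length $n_i$ with $Y\le q^2\le Z^2$, and let $\beta_i$ be the mass of its complement.

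Put $f=U_{A_1}F_0$. Both $f$ and $\partial_xf$ are $O(a(t))$, with $t_1=t_0$ in (1.4). So $\|f\|_*\ll e^{\eta n}$ for every $\eta>0$, while $\langle f\rangle=1-O(\beta_1)$. Lemma 1.1.1 gives
$$U^{n_2}f=\langle f\rangle+E,\qquad\|E\|_*\ll e^{-\delta n}.\tag{1.5}$$

For (i), take $n_3=0$ and let $n_2$ be a small multiple of $n$. Then $\beta_1\ll e^{-\delta n}$ by (1.2). The omitted words contribute $O(\beta_1)$ in $\|\cdot\|_1$, and the assertion follows.

Next, $\sup_x|E(x,t)|\le|E(0,t)|+\int_0^1|\partial_xE(x,t)|\,dx$, so this supremum has $L^2(\mathbf P)$–norm at most $\|E\|_*$. The Cauchy–Schwarz inequality and Lemma 1.2.1 for $b$ give $|U_{A_3}E(x,t)|\ll e^{\eta n}\|E\|_*$ at every point. Hence for all $x,t$
$$U_{A_3}U^{n_2}U_{A_1}F_0(x,t)=1+O(\beta_1+\beta_3+e^{-\delta n}).\tag{1.6}$$
The left side is the contribution to $F_n$ of the words in $A_1\cdot\mathrm{Red}_{n_2}\cdot A_3$. The other words contribute a non–negative amount that is $\ll V(\beta_1+\beta_3)$.

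Take $n_1=n_3$, with $n_2$ a small multiple of $n$. If $n\ge(2+\varepsilon)h^{-1}\log Y$, then $\beta_i\ll e^{-\delta n}$, which gives (ii). If $n\ge(1+\varepsilon)\log Y/\log\varphi$ and $n$ is large, then every word of length $n_1$ has $q^2\ge Y$. So $\beta_i\ll e^{-n}/V$, which gives (0.2). ∎

## §2. Theta functions and stabilizers

Here we prove Theorem 0.2.1. This section is independent of §1 and has its own notation.

**2.1. Lattices of traceless matrices.** Put $M=M_2(\mathbf Z)$ and $B(v,w)=\det(v+w)-\det v-\det w$. The form $B$ is unimodular on $M$. Orthogonality refers to $B$, whereas lengths and covolumes refer to $|\cdot|$.

Represent $t$ by coprime integers $(t_1,t_2)$, and put
$$\nu=\begin{pmatrix}-t_1t_2&t_1^2\\-t_2^2&t_1t_2\end{pmatrix}.$$
This matrix is primitive and nilpotent. An element $\gamma\in SL(2,\mathbf Z)$ fixes $t$ if and only if $N\mid B(\gamma,\nu)$.

Let $\Lambda_1$ be the lattice of traceless integral matrices. For $D\mid N$ put $\Lambda_D=\mathbf Z\nu+D\Lambda_1$. This lattice has index $D^2$ in $\Lambda_1$, and $D\mid\det\beta$ for all $\beta\in\Lambda_D$.

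Choose a shortest nonzero vector in each $\Lambda_D$. If it is nilpotent, call its real line *special*. There are $O(N^\varepsilon)$ special lines, and $D=1$ provides at least one.

**2.1.1. Lemma.** (a) *A rank two sublattice of $\Lambda_D$ orthogonal to a primitive $x\in\Lambda_1$ has covolume $\gg D|x|$.*

(b) *The number of $\beta\in\Lambda_D$ outside the special lines with $|\beta|\le T$ is $\ll T^2/D+T^3/D^2$.*

(c) *Consider pairs $\beta,\beta'\in\Lambda_D$ of length $\le T$ such that $\det\beta=\det\beta'$ and $\beta$ is orthogonal to no special line. Their number is $\ll N^\varepsilon(T^2/D)(1+T/D)^3$.*

**Proof.** (a) The commutator of a basis of the sublattice is a nonzero element of $D\Lambda_1$, orthogonal to both basis vectors. So it is a nonzero integral multiple of $Dx$. Its length is at most a constant times the covolume.

(b) The successive minima of $\Lambda_D$ satisfy $\mu_1\mu_2\gg D$ by (a), and $\mu_1\mu_2\mu_3\asymp D^2$. This bounds the number of vectors off the line of the chosen shortest vector. If that line is not special, then $\mu_1^2\gg D$, so it contains $\ll T^2/D$ nonzero vectors of length $\le T$.

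(c) By (b) and dyadic summation, the vectors of $\Lambda_D$ outside the special lines satisfy
$$\sum_{|\beta|\le S}|\beta|^{-2}\ll\frac{\log(2+S)}D+\frac S{D^2}.\tag{2.1}$$
Pairs with $\beta'=\pm\beta$ are covered by (b). In the other pairs, $\beta-\beta'$ and $\beta+\beta'$ are nonzero and orthogonal. Neither lies on a special line $\ell$, since otherwise both, and hence $\beta$, would lie in $\ell^\perp$.

Let $z$ and $z'$ generate $\Lambda_D$ on the lines of $\beta-\beta'$ and $\beta+\beta'$. Changing the sign of $\beta'$ if necessary, assume $|z|\le|z'|$. Write $z=jx$ with $x$ primitive in $\Lambda_1$. Then $j\mid D$, and $x\in\Lambda_{D/j}$ because $\nu$ is primitive.

Given $z$, there are $\ll T/|z|$ choices of $\beta-\beta'$. The vector $\beta+\beta'$ lies in the plane lattice $\Lambda_D\cap x^\perp$. By (a), it has $\ll T^2/(D|x|)$ choices off the shortest line of that lattice. On that line it has $\ll T/|z|$ choices, since $|z'|\ge|z|$. The total is
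$$\ll\sum_z\frac{T^2}{|z|^2}+\sum_{j\mid D}\frac{T^3}{jD}\sum_{x\in\Lambda_{D/j},\ |x|\le2T/j}\frac1{|x|^2},$$
with the special lines omitted. Now apply (2.1) to $\Lambda_D$ and to each $\Lambda_{D/j}$. ∎

**2.2. The theta function and its degenerations.** For $\tau=u+iy$ and real $r,s$ put
$$\Phi_\tau(v)=y\,e(u\det v)\,e^{-\pi y|v|^2},\qquad\vartheta_{(r,s)}(\tau)=\sum_{v\in M+r\nu}e(sB(v,\nu))\,\Phi_\tau(v).$$
The Fourier transform of $\Phi_\tau$ with respect to $B$ is $\Phi_{-1/\tau}$. Since $\det\nu=0$, Poisson summation gives $\vartheta_{(r,s)}(-1/\tau)=\vartheta_{(s,-r)}(\tau)$. Also $\vartheta_{(r,s)}(\tau+1)=\vartheta_{(r,r+s)}(\tau)$. So $\vartheta_{(r,s)}(\gamma\tau)=\vartheta_{(r,s)\gamma}(\tau)$ for all $\gamma\in SL(2,\mathbf Z)$.

Put
$$\Theta(\tau)=\sum_{v\in M,\ N\mid B(v,\nu)}\Phi_\tau(v)=\frac1N\sum_{k\bmod N}\vartheta_{(0,k/N)}(\tau).$$
Then $\Theta_\omega(\tau):=\Theta(\gamma\tau)$ depends only on the bottom row $\omega\in\mathbf P^1(\mathbf Z/N)$ of $\gamma$. In particular, $\Theta$ is $\Gamma_0(N)$–invariant.

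Write $\omega=(f:d)$ with $N=fD$ and $(f,d)=1$. Then $\omega$ is determined by $D$ and $d\bmod D$. In $\Theta_\omega=N^{-1}\sum_k\vartheta_{(k/D,\,kd/N)}$, sum first over each class of $k$ modulo $D$. This gives
$$\Theta_\omega(\tau)=\frac1D\sum_{v\in M_D}e(d\kappa(v))\,\Phi_\tau(v),\tag{2.2}$$
where
$$M_D=\{m+k\nu/D\mid m\in M,\ k\in\mathbf Z,\ f\mid B(m,\nu)\},\qquad\kappa(v)=\frac{kB(m,\nu)}N\in\tfrac1D\mathbf Z/\mathbf Z.$$
A vector $v\in M_D$ is determined by $r=\mathrm{tr}\,v\in\mathbf Z$ and $\beta=D(2v-r)\in\Lambda_D$, and
$$\det v=\frac{r^2}4+\frac{\det\beta}{4D^2},\qquad|v|^2=\frac{r^2}2+\frac{|\beta|^2}{4D^2}.$$

Let $\ell$ be special. After conjugating by a rotation, $\ell$ is the $v_{12}$–axis and $\ell^\perp=\{v_{21}=0\}$. Let $w$ generate $M_D\cap\ell$, so that $|w|\ge1/D$. Then $M_D\cap\ell^\perp$ is a union of *progressions* $\Pi=v+\mathbf Zw$, on each of which trace and determinant are constant. Put
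$$J=\frac1{|w|\sqrt y},\qquad G_\Pi=e^{-\pi y(v_{11}^2+v_{22}^2)},$$
and let $c_\Pi(d)$ be the mean of the periodic function $e(d\kappa)$ on $\Pi$.

In the definition of $\Phi_\tau$, replace $|v|^2$ by $v_{11}^2+v_{22}^2+\rho^2v_{12}^2+\rho^{-2}v_{21}^2$. This amounts to applying an isometry of $B$, so the transformation laws persist. Multiply (2.2) by $\rho$ and let $\rho\to0$. The terms with $v_{21}\ne0$ disappear, and the limit is
$$\Theta^\ell_\omega(\tau)=\frac yD\sum_\Pi c_\Pi(d)\,J\,G_\Pi\,e(u\det\Pi).$$
The functions $\Psi_\omega=\Theta_\omega-\sum_\ell\Theta^\ell_\omega$ therefore satisfy $\Psi(\gamma\tau)=\Psi_\omega(\tau)$, where $\Psi=\Psi_{(0:1)}$. Expand
$$\Psi_\omega(\tau)=\sum_{\xi\in\mathbf Q}A_\omega(\xi,y)\,e(\xi u).$$

**2.3. Fourier coefficients.** The sign $\preccurlyeq$ will hide a factor $O_\varepsilon(N^\varepsilon(1+1/y)^C)$ with an absolute $C$.

**2.3.1. Proposition.** *For all $y>0$,*
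$$|A_\omega(0,y)|\preccurlyeq y/D+\sqrt y,\qquad\sum_\omega\sum_{\xi\ne0}|A_\omega(\xi,y)|^2\preccurlyeq y.$$

**Proof.** Fix $D$ and a trace $r$. If $r=0$, leave out the vectors and progressions that lie on special lines. We claim that the remaining ones satisfy
$$\sum_ve^{-\pi y|v|^2}+\sum_\ell\sum_\Pi J\,G_\Pi\preccurlyeq e^{-yr^2}D/y.\tag{2.3}$$
For vectors with $\beta$ off the special lines, use Lemma 2.1.1(b) at the scale $T=D/\sqrt y$. For progressions, Lemma 2.1.1(a) shows that the differences $v_{11}-v_{22}$ lie in a group $\sigma\mathbf Z$ with $\sigma|w|\gg1/D$. So the nonzero differences contribute $\ll e^{-yr^2}J/(\sigma\sqrt y)\ll e^{-yr^2}D/y$. In all other terms $\beta$ lies on a special line and $r\ne0$. These contribute $\preccurlyeq(1+D/\sqrt y)e^{-\pi yr^2/2}\ll e^{-yr^2}D/y$. This proves (2.3).

The terms left out add up to $\preccurlyeq1+D/\sqrt y$. Summing over $r$ and multiplying by $y/D$, we obtain the first bound of the Proposition.

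For the second bound, write $A_\omega(\xi,y)=(y/D)\sum_ra_r(d,\xi)$ according to the trace. The formulas for $a_r$ make sense for every $d\bmod D$. By Minkowski's inequality it suffices to prove
$$\frac1D\sum_{d\bmod D}\sum_{\xi\ne0}|a_r(d,\xi)|^2\preccurlyeq e^{-yr^2}D/y.\tag{2.4}$$
We split $a_r$ into three parts.

(i) *Vectors lying in no $\ell^\perp$.* Discard the phases and apply Lemma 2.1.1(c) at the scale $T=D/\sqrt y$. This gives (2.4).

(ii) *For each $\ell$, the vectors of $\ell^\perp$ together with $-\Theta^\ell_\omega$.* A progression contributes
$$E_\Pi(d)=\sum_{v\in\Pi}e(d\kappa(v))\,e^{-\pi y|v|^2}-c_\Pi(d)\,J\,G_\Pi.$$
For each $\ell$, at most two progressions have a given trace and determinant. By (2.3) it is therefore enough to show
$$\frac1D\sum_d|E_\Pi(d)|^2\ll N^\varepsilon\Bigl(JG_\Pi+\sum_{v\in\Pi}e^{-\pi y|v|^2}\Bigr).\tag{2.5}$$
If $J<1$, the bracket is $O(1)$ and bounds $|E_\Pi|$, so (2.5) holds.

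Let $J\ge1$. Write $\kappa(v+jw)=(Aj^2+A'j)/k+\mathrm{const}$, with $k\mid D$ and $(A,A',k)=1$. If $J\ge kN^\varepsilon$, Poisson summation in the classes of $j$ modulo $k$ gives $E_\Pi\ll G_\Pi Je^{-\pi(J/k)^2}\ll G_\Pi$.

Suppose now that $1\le J<kN^\varepsilon$. Averaging over $d$ detects the congruence
$$(j-j')\bigl(A(j+j')+A'\bigr)\equiv0\pmod k.$$
In an interval of length $K\ge1$ it has $\ll N^\varepsilon K(1+K/k)$ solutions $(j,j')$. Indeed, if $j\ne j'$ and $(j-j',k)=g$, then $j-j'$ has $\ll K/g$ values, and $j+j'$ lies in at most one class modulo $k/g$.

Taking $K=k$ shows that $c_\Pi$ has mean square $\ll N^\varepsilon/k$. Cutting $\mathbf Z$ into intervals of length $J$ shows that the first sum in $E_\Pi$ has mean square $\ll N^{2\varepsilon}JG_\Pi^2$. This proves (2.5).

(iii) *The correction for vectors counted more than once in* (ii). Here $\beta$ lies in $\ell^\perp\cap\ell'^\perp$ with $\ell\ne\ell'$. Among traceless matrices this is a line on which $\det$ does not vanish identically. So only $O(N^\varepsilon)$ such vectors have given $r$ and $\xi$, each with multiplicity $O(N^\varepsilon)$. Thus (2.4) follows from (2.3). ∎

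**2.4. Proof of Theorem 0.2.1.** Assume $X\ge2$. Let $\psi$ be the indicator of $[X^{-2},2X^{-2}]$, and put
$$I(F)=\int_0^\infty\!\!\int_0^1F(\tau)\,e(-u)\,\psi(y)\,\frac{du\,dy}{y^2}.$$
This integral selects determinant one, so $I(\Theta)\gg R_t(X)$.

For $\omega=(0:1)$ we have $D=1$. An integral matrix in $\ell^\perp$ has integral eigenvalues, so at most two progressions have determinant one. Since $J\le y^{-1/2}$, we get $I(\Theta^\ell_{(0:1)})\ll X$. It remains to bound $I(\Psi)$.

We use a partition of unity of Rankin–Selberg type (compare [Nel]). For each cusp $\mathfrak a\in\mathbf P^1(\mathbf Q)$ choose $\gamma\in SL(2,\mathbf Z)$ with $\gamma\infty=\mathfrak a$. Let $\omega(\mathfrak a)$ be its bottom row, and put $y_{\mathfrak a}=\mathrm{Im}\,\gamma^{-1}\tau$. Define
$$H(y)=\sum_{k\ne0}(2\pi k^2/y-1)\,e^{-\pi k^2/y}.$$
The function $(2\pi|z|^2-1)e^{-\pi|z|^2}$ on $\mathbf R^2$ is minus its own Fourier transform. Hence its sum over any unimodular lattice vanishes, which means that $\sum_{\mathfrak a}H(y_{\mathfrak a})=1$.

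The definition for $y\le1$, and Poisson summation for $y\ge1$, give $H(y)\ll_C\min(1,y^C)$ for every $C$. A unimodular plane lattice has $\ll1+T^2$ primitive vectors of length $\le T$, so $\sum_{\mathfrak a}|H(y_{\mathfrak a})|\ll1$.

Thus $\Psi=\Psi'+\Psi''$ is a sum of two $\Gamma_0(N)$–invariant functions,
$$\Psi'=\sum_{\mathfrak a}H(y_{\mathfrak a})A_{\omega(\mathfrak a)}(0,y_{\mathfrak a}),\qquad\Psi''=\sum_{\mathfrak a}H(y_{\mathfrak a})\bigl(\Psi-A_{\omega(\mathfrak a)}(0,y_{\mathfrak a})\bigr).$$

*The constant terms.* The cusp $\infty$ contributes zero to $I(\Psi')$. Unfolding the other cusps and writing $y'=y/(c^2|\tau|^2)$, we get
$$I(\Psi')=\sum_{c\ge1}\ \sum_{\substack{a\bmod c\\(a,c)=1}}e(-a/c)\int_0^\infty\!\!\int_{\mathbf R}H(y')A_{\omega(a/c)}(0,y')\,e(-u)\,\psi(y)\,\frac{du\,dy}{y^2}.$$
Here $\omega(a/c)=(c:d)$ with $ad\equiv1\pmod c$. The constant term does not change when $d$ is shifted by $c$ or by $N$. So for fixed $c$ it depends only on $a$ modulo $f=(c,N)$.

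By Möbius inversion, the sum of $e(-a/c)$ over the reduced residues in one class modulo $f$ has modulus at most $\sigma_0(c)$, the number of divisors of $c$. Proposition 2.3.1 gives
$$|H(y')A_\omega(0,y')|\ll N^\varepsilon\bigl(fy'/N+y'^{\,1/2+\varepsilon}\bigr).$$
Also $\int_{\mathbf R}y'^s\,du\ll_sy^{1-s}c^{-2s}$ for $s>1/2$. Hence
$$I(\Psi')\ll N^\varepsilon\sum_c\sigma_0(c)\Bigl(\frac{(c,N)^2X^2}{Nc^2}+\frac{(c,N)X^{1+2\varepsilon}}{c^{1+2\varepsilon}}\Bigr)\ll(NX)^{2\varepsilon}\Bigl(\frac{X^2}N+X\Bigr).$$

*The other terms.* We have $I(\Psi'')=\langle\Psi'',P\rangle$ on $\Gamma_0(N)\backslash\mathbf H$, where
$$P(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\psi(\mathrm{Im}\,\gamma\tau)\,e(\mathrm{Re}\,\gamma\tau).$$
On the support of $P$ all $y_{\mathfrak a}$ are at most $X^2$. Apply the Cauchy–Schwarz inequality to the sum over $\mathfrak a$, unfold, and use Parseval's identity at each cusp. This gives
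$$\int_{\mathrm{supp}\,P}|\Psi''|^2\ll\int_0^{X^2}|H(y)|\sum_\omega\sum_{\xi\ne0}|A_\omega(\xi,y)|^2\,\frac{dy}{y^2}\ll N^\varepsilon\log X.$$

The usual unfolding of $\|P\|^2$ in terms of Kloosterman sums gives
$$\|P\|^2\le X^2+\sum_{c>0,\ N\mid c}|S(1,1;c)|\int_0^\infty\!\!\int_{\mathbf R}\psi(y)\,\psi\Bigl(\frac y{c^2|\tau|^2}\Bigr)\frac{du\,dy}{y^2}.$$
The integrand vanishes unless $c|\tau|\asymp1$. So only $c\ll X^2$ occur, and each integral is $\ll X^2/c$. Weil's bound $|S(1,1;c)|\le\sigma_0(c)\sqrt c$ yields $\|P\|^2\ll X^{2+\varepsilon}(1+X/N)$. Therefore
$$I(\Psi'')\ll(NX)^\varepsilon X(1+X/N)^{1/2}\le(NX)^\varepsilon(X+X^2/N).$$
This completes the proof. ∎

## §3. Thresholds for $\Gamma_0(N)$

We return to the notation of §1, with $\mathbf P=\mathbf P^1(\mathbf Z/N)$ and $t_0=\infty$, and prove Theorem 0.1.1. Since $\log V\sim\log N$, the first assertions of (i) and (ii) are contained in Theorem 0.1.2.

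**3.1. Bottom rows.** A word of given length is determined by its bottom row. The condition $gt=\infty$ says that this row lies in a lattice of index $N$ depending on $t$. Such a lattice contains $\ll1+X^2/N$ primitive vectors of length $\le X$. Hence, if $\log V\le hn$ and $Q\le q^2\le Z^2$ on $A$, the function (1.4) with $t_1=\infty$ satisfies
$$\max_ta(t)\ll V/Q+n^2.\tag{3.1}$$

Moreover, distinct words of the same length with $q^2<N$ give distinct cosets. Otherwise the determinant of their bottom rows would be a nonzero multiple of $N$ of absolute value less than $N$.

**3.2. Optimality in (i), (ii) and (iv).** In (i), there are $O(N^{1-\varepsilon/2})$ words with $q^2\le N^{1-\varepsilon/2}$. The other words of length $n$ have mass $O(N^{-\delta})$ by (1.2). In (iv), the single word $\gamma_1^n$ contributes $\gg V\varphi^{-2n}$ to one coset.

In (ii), the equality $g_n\infty=\infty$ means $N\mid q(g_{n-1})$. Summing over the last letter, we get
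$$F_n(x,\infty)\ll V\sum_{N\mid d}w(d)\,d^{-2},$$
where $w(d)$ counts the words of length $n-1$ with $q=d$. We may assume that $N$ is large. It suffices to prove $w(d)\ll d^{1-\delta}$ for $d\ge N$.

Put $j=\lceil(n-1)/2\rceil$ and $S=\sqrt{d/2}$. Reversing a word preserves $q$. For a word counted by $w(d)$, or for its reverse, the first $j$ letters have $q\ge S$. So $w(d)$ is at most twice the number of fractions with denominator $d$ in the closures of the cylinders that make up $\Omega=\{\alpha\mid q(g_j)\ge S\}$.

Split $\Omega$ according to the first $i$ with $q(g_i)\ge S$ and according to $g_{i-1}$. Each piece is an interval of length $1/(q(g_{i-1})\,q^*)$, where $q^*\le2S$ is the least admissible value of $q(g_i)$. This length is at least $1/d$. Hence $w(d)\ll d\cdot\mathrm{meas}\,\Omega$. Since $hj\le(1-\varepsilon/2)\log d$, (1.2) gives $\mathrm{meas}\,\Omega\ll d^{-\delta}$. ∎

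**3.3. Proof of (iii).** Put $h_p=-\log\lambda(p)/(p-1)$. By strict convexity, $h_p<h$. Fix a small $\eta>0$, and call a word *heavy* if $q^2<N^{1-\eta}$. Let $F'$ be the contribution of the heavy words to $F_n$. By 3.1,
$$\|F'\|_p^p\asymp V^{p-1}\sum_{\text{heavy}}q^{-2p}\ll V^{p-1}\lambda(p)^n.\tag{3.2}$$

Suppose that $V^{p-1}\lambda(p)^n\to0$. Then eventually $n\ge h_p^{-1}\log V$. By (i) and (1.2), $\|F_n-F'-1\|_1\ll e^{-\delta n}$ with $\delta$ independent of $\eta$. By (3.1), the same function is everywhere $\ll n^2N^\eta\le n^2e^{h\eta n}$. For small $\eta$ its $L^p$–norm therefore tends to zero. By (3.2), so does that of $F_n-1$.

Conversely, suppose that $V^{p-1}\lambda(p)^n\gg1$ along a subsequence. Then $N\to\infty$ and $n\le h_p^{-1}\log V+O(1)$. Fix $1<s<p$ and write $\lambda(s)/\lambda(p)=e^{(p-s)\chi}$. Strict convexity gives $0<\chi<h_p$. For small $\eta$,
$$\sum_{\text{not heavy}}q^{-2p}\ll N^{-(1-\eta)(p-s)}\lambda(s)^n=\lambda(p)^n\bigl(e^{\chi n}N^{\eta-1}\bigr)^{p-s}=o(\lambda(p)^n).$$
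So $\|F'\|_p\gg1$. On the support of $F'$ we have $F_n\ge F'\gg N^\eta$. Hence $\|F_n-1\|_p\gg1$. ∎

**3.4. Proof of (0.2).** We may assume that $n$ is large. Then the hypothesis gives a constant $c=c(\varepsilon)>0$ with
$$V\le e^{(h/s_*-c)n}.\tag{3.3}$$
Note that $s_*>2$, because $\lambda(2)\ge\varphi^{-4}>e^{-h}$. Let $\eta$ be small in terms of $c$. Take $n_3=\lceil n/s_*\rceil$, $n_2=\lfloor\eta n\rfloor$ and $n_1=n-n_2-n_3$.

By (1.2) and (1.6), the words whose first $n_1$ letters and last $n_3$ letters both have $q^2\ge V$ contribute $1+O(e^{-\delta n})$ to $F_n(x,t)$. We must show that the other words with $q\le Z$ contribute $O(e^{-\delta n})$.

Call a word of length $k\le n$ *short* if $q^2<e^{hk-\eta n}$. Short words of each length have mass $\ll e^{-\delta n}$. By (3.1), the words $uv$ with $q(u)^2\ge V$ and $v$ short contribute $\ll n^3e^{-\delta n}$ in all, so we discard them. By (3.3), this removes all words with $q^2\ge V$ on the first $n_1$ letters and $q^2<V$ on the last $n_3$.

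The remaining words have $q^2<V$ on their first $n_1$ letters. Let $k\ge n_1$ be the length of the longest prefix with $q^2<V$. By (1.1), such prefixes have mass
$$\ll V^{s_*-1}\lambda(s_*)^k=V^{s_*-1}e^{-hk}.\tag{3.4}$$
The case $k=n$ thus contributes $\ll V^{s_*}e^{-hn}\le e^{-cn}$.

If $k<n$, write the word as $uv$ with $u$ of length $k+1$. Then $q(u)^2\ge V$, so $v$ is not short. The contribution to $F_n(x,t)$ is $\ll\|a\|_2\|b\|_2$. Here $a$ is formed as in (1.4) from the words $u$ and the point $\infty$, and $b$ from the words $v$ and the point $t$. From (3.1) and (3.4), and from Lemma 1.2.1 with $\theta=0$, we get
$$\|a\|_2^2\ll n^2V^{s_*-1}e^{-hk},\qquad\|b\|_2^2\ll e^{2\eta n}\bigl(1+Ve^{-h(n-k)}\bigr).$$
The product is
$$\ll e^{3\eta n}\bigl(V^{s_*-1}e^{-hn_1}+V^{s_*}e^{-hn}\bigr)\ll e^{(3+h)\eta n-cn}$$
by (3.3). Taking square roots and summing over $k$ proves (0.2).

It remains to bound $s_*$. For $f(x)=(x+\varphi)^{-2s}$ we have $L_sf(x)=\varphi^{-2s}\sum_{j\ge0}(x+\varphi+j)^{-2s}$. The ratio $L_sf/f$ is largest at $x=1$, so
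$$\lambda(s)\le\varphi^{-2s}\sum_{j\ge0}(1+j\varphi^{-2})^{-2s}.$$
For $s=11/4$, estimating the terms with $j\ge4$ by an integral, we find
$$\lambda(11/4)<0.071\,(1+0.169+0.045+0.016+0.02)<0.09<e^{-h}.$$
Hence $s_*/h<11/(4h)<1.159$. This completes the proof of Theorem 0.1.1. ∎

## References

[Bor] B. Borda. *Equidistribution of continued fraction convergents in $SL(2,\mathbf Z_m)$ with an application to local discrepancy.* arXiv:2303.08504.

[BoLa] C. Bordenave, H. Lacoin. *Cutoff at the entropic time for random walks on covered expander graphs.* J. Inst. Math. Jussieu, 21 (2022).

[BGS] J. Bourgain, A. Gamburd, P. Sarnak. *Generalization of Selberg's 3/16 theorem and affine sieve.* Acta Math., 207 (2011).

[GoKa] K. Golubev, A. Kamber. *On Sarnak's density conjecture and its applications.* arXiv:2004.00373.

[IoKr] M. Iosifescu, C. Kraaikamp. *Metrical theory of continued fractions.* Kluwer, 2002.

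[Iw] H. Iwaniec. *Spectral methods of automorphic forms.* 2nd ed., AMS, 2002.

[JaLi] H. Jager, P. Liardet. *Distributions arithmétiques des dénominateurs de convergents de fractions continues.* Indag. Math., 50 (1988).

[KaLa] A. Kamber, H. Lavner. *Optimal lifting for the projective action of $SL_3(\mathbf Z)$.* arXiv:1908.06682.

[KNS] I. Khayutin, P. D. Nelson, R. S. Steiner. *Theta functions, fourth moments of eigenforms, and the sup–norm problem II.* arXiv:2207.12351.

[KiSa] H. Kim, P. Sarnak. *Refined estimates towards the Ramanujan and Selberg conjectures.* Appendix 2 to a paper of H. Kim, J. Amer. Math. Soc., 16 (2003).

[LuPe] E. Lubetzky, Y. Peres. *Cutoff on all Ramanujan graphs.* Geom. Funct. Anal., 26 (2016).

[Lub] A. Lubotzky. *Discrete groups, expanding graphs and invariant measures.* Birkhäuser, 1994.

[MOW] M. Magee, H. Oh, D. Winter. *Uniform congruence counting for Schottky semigroups in $SL_2(\mathbf Z)$.* J. reine angew. Math., 753 (2019), 89–135.

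[ManMar] Yu. Manin, M. Marcolli. *Continued fractions, modular symbols, and non–commutative geometry.* Selecta Math., 8 (2002); arXiv:math/0102006.

[May] D. Mayer. *On the thermodynamic formalism for the Gauss map.* Comm. Math. Phys., 130 (1990).

[Nel] P. D. Nelson. *Evaluating modular forms on Shimura curves.* Math. Comp., 84 (2015).

[SaXu] P. Sarnak, X. Xue. *Bounds for multiplicities of automorphic representations.* Duke Math. J., 64 (1991).

[St] R. S. Steiner. *Small diameters and generators for arithmetic lattices in $SL_2(\mathbf R)$ and certain Ramanujan graphs.* arXiv:2207.12684.

[Sz] P. Szüsz. *Verallgemeinerung und Anwendungen eines Kusminschen Satzes.* Acta Arith., 7 (1962).
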